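\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\ZR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\ZT{\mathbb T}
\def\ZI{\mathbb I}
\def\size{\operatorname{size}}
\def\dens{\operatorname{dens}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}

\begin{document}
\title[Fourier sums over polytopes with rotating facets]{On the convergence of multiple Fourier series over polytopes with rotating facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Carleson's theorem on $\ZT^d$ for sequences of convex polytopes that have a bounded number of facets and expand about a central point at comparable rates in all directions. The facets may rotate, appear and disappear. The class $L^2$ cannot be replaced by $L^p$ with $p<2$. For triangular sums with steps of comparable size we obtain a necessary and sufficient condition for almost everywhere convergence.
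\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Car} and Hunt \cite{Hunt}, the Fourier series of a function in $L^p(\ZT)$, $p>1$, converges almost everywhere. In several variables the answer depends on the shape of the partial sums. Let $d\ge2$, $\ZT=\ZR/\ZZ$ and $e(y)=e^{2\pi iy}$. For $G\subset\ZR^d$ put
\begin{equation*}
S_Gf(z)=\sum_{n\in G\cap\ZZ^d}\widehat f(n)e(n\cdot z).
\end{equation*}
An increasing sequence of sets is called complete if its union is $\ZR^d$. A polytope will mean a compact convex polytope with the origin in its interior.

\begin{OldTheorem}[C.~Fefferman \cite{F1}]\label{A}
If $P$ is a polytope and $f\in L^p(\ZT^d)$, $p>1$, then $S_{\lambda P}f\to f$ almost everywhere as $\lambda\to\infty$.
\end{OldTheorem}

Cubes were also treated by Sj\"olin \cite{Sj}, and a variational form of Theorem \ref{A} is given in \cite{Da}. Tevzadze \cite{Te} proved almost everywhere convergence for $f\in L^2(\ZT^2)$ over increasing rectangles with sides parallel to the axes. In these results the facets have finitely many directions, and the proofs reduce to the one-dimensional theorem. Karagulyan showed that even a slight rotation of the sides can destroy convergence. Consider the rhombi
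\begin{equation}\label{rh}
\Delta(A,B)=\{(\xi,\eta)\in\ZR^2:\ |\xi|/A+|\eta|/B\le1\},
\end{equation}
which define the triangular sums.

\begin{OldTheorem}[Karagulyan \cite{Ka}]\label{B}
There exist a complete increasing sequence $\Delta_k=\Delta(A_k,B_k)$ with $A_k/B_k\to1$ and a real function $f\in C(\ZT^2)$ such that $S_{\Delta_k}f$ is unbounded almost everywhere.
\end{OldTheorem}

This raises the question of which motions of the facets are compatible with Carleson's theorem. We show that in $L^2$ rotation by itself does no harm. What matters in Theorem \ref{B} is that one part of the boundary stands still while another part moves.

For polytopes $P\subset Q$ define the least and the greatest expansion by
\begin{equation*}
r(P,Q)=\max\{t:\ e^tP\subset Q\},\qquad R(P,Q)=\min\{t:\ Q\subset e^tP\}.
\end{equation*}
We call an increasing sequence of polytopes \emph{$c$-regular}, where $0<c\le1$, if for all $k$
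\begin{equation}\label{reg}
-cP_k\subset P_k,\qquad r(P_k,P_{k+1})\ge c\min\{1,R(P_k,P_{k+1})\}.
\end{equation}
The first condition is automatic for symmetric polytopes.

\begin{theorem}\label{T1}
Let $P_k\subset\ZR^d$ be a $c$-regular sequence of polytopes, each with at most $m$ facets. Then for $f\in L^2(\ZT^d)$ and $y>0$
\begin{equation}\label{weak}
\Big|\Big\{\sup_k|S_{P_k}f|>y\Big\}\Big|\le C(d,m,c)\,\frac{\|f\|_2^2}{y^2}.
\end{equation}
If the sequence is complete, then $S_{P_k}f\to f$ almost everywhere.
\end{theorem}

Nothing is assumed about the directions or sizes of the facets, the angles between them, or the combinatorial type of $P_k$. A special case extends Theorem \ref{A} to general dilation groups.

\begin{corollary}
Let $P$ be a polytope and $H$ a real $d\times d$ matrix. Suppose that $\nu\cdot H\zeta>0$ whenever $\zeta$ lies on a closed facet of $P$ with outer normal $\nu$. Then $S_{e^{tH}P}f\to f$ almost everywhere as $t\to\infty$, for every $f\in L^2(\ZT^d)$.
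\end{corollary}

This covers the sums over $\sum_i|n_i|/\lambda^{a_i}\le1$ with arbitrary $a_i>0$. It also covers the spiralling squares $e^{(1+i\theta)t}[-1,1]^2\subset\mathbb C$ with $|\theta|<1$, whose sides take every direction infinitely often.

For triangular sums whose consecutive steps have comparable size, regularity is exactly what is needed.

\begin{theorem}\label{T2}
Let $\Delta_k=\Delta(A_k,B_k)$ be a complete strictly increasing sequence with integer $A_k,B_k$. Suppose that for some $L$ the numbers $R_k=R(\Delta_k,\Delta_{k+1})$ satisfy
\begin{equation}\label{steps}
R_k\le L,\qquad L^{-1}\le R_{k+1}/R_k\le L .
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $S_{\Delta_k}f\to f$ almost everywhere for every $f\in L^2(\ZT^2)$.
\item[(ii)] For every real $f\in C(\ZT^2)$ the sequence $S_{\Delta_k}f$ is bounded on a set of positive measure.
\item[(iii)] There are $N\ge1$ and $c>0$ such that for all $k$
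\begin{equation*}
c\log\frac{A_{k+N}}{A_k}\le\log\frac{B_{k+N}}{B_k}\le\frac1c\log\frac{A_{k+N}}{A_k}.
\end{equation*}
\end{enumerate}
\end{theorem}

Thus the sums over $\Delta(k,k^2)$ converge almost everywhere for all $f\in L^2$, while those over $\Delta(k,2^k)$ diverge almost everywhere for some continuous $f$. If the semi-axes grow by at most $1$ at each step, then (iii) says that neither of them stays constant for arbitrarily many steps.

Rotation does have an effect below $L^2$. In contrast with Theorem \ref{A}, the exponent in Theorem \ref{T1} is sharp.

\begin{theorem}\label{T3}
For every $1\le p<2$ there exists $f\in L^p(\ZT^2)$ such that $S_{\Delta(k,k^2)}f$ is unbounded almost everywhere.
\end{theorem}

The proof of Theorem \ref{T1} has two parts. The analytic part is a weak type estimate for a Lipschitz family of half-spaces (Lemma \ref{Lhalf}). For lines in the plane passing through a common point, this is essentially the single annulus theorem of Lacey and Li \cite{LL}. As they do, we adapt the proof of Carleson's theorem by Lacey and Thiele \cite{LT}. The geometric part is an induction on the number of facets. It is needed because small facets of a regular sequence can rotate arbitrarily fast. The divergence in Theorem \ref{T2} rests on the main lemma of \cite{Ka}. Theorem \ref{T3} uses a periodic version of an example of M.~Christ recorded in \cite{LL}.

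Our constant in \eqref{weak} depends on $m$. We therefore cannot pass from polytopes to balls, and the problem of almost everywhere convergence of spherical sums, discussed in \cite{Ka}, is not settled here.

\section{Auxiliary lemmas}

For a finite sequence of sets $G_k\subset\ZR^d$ we denote by $[G_k]$ the least $C$ such that
\begin{equation*}
\Big|\Big\{\max_k|S_{G_k}f|>y\Big\}\Big|\le C^2y^{-2}\|f\|_2^2
\end{equation*}
for all trigonometric polynomials $f$ and all $y>0$. We call it the constant of the sequence. It does not increase when all $G_k$ are intersected with a fixed set. If a sequence is split into subsequences, its constant is at most the sum of their constants. Part (c) of the next lemma is the device used in \cite{F1} and \cite{Te}.

\begin{lemma}\label{Lcalc}
{\rm(a)} If each point lies in at most $n$ of the symmetric differences $G_k\triangle G_k'$, then $[G_k]\lesssim[G_k']+\sqrt n$.

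{\rm(b)} Let an increasing sequence $G_k$ be divided into blocks of consecutive terms, with one representative chosen in each block. If every block and the sequence of representatives have constants at most $C$, then $[G_k]\lesssim C$.

{\rm(c)} If $G_k$ and $G_k'$ are increasing, then $[G_k\cap G_k']\lesssim[G_k]+[G_k']$.
\end{lemma}

\begin{proof}
(a) We have $\sum_k\|S_{G_k}f-S_{G_k'}f\|_2^2\le n\|f\|_2^2$.

(b) For a block $b$, let $f_b$ be the part of $f$ with spectrum in the last set of $b$ but not in the first. The functions $f_b$ are orthogonal. If $k\in b$ and $a$ is the representative of $b$, then
$S_{G_k}f=S_{G_a}f+(S_{G_k}-S_{G_a})f_b$. It remains to add the measures of the level sets.

(c) Let $W$ be the set of points which enter $G_k'$ no later than they enter $G_k$. Then $G_k\cap G_k'$ is the disjoint union of $G_k\cap W$ and $G_k'\setminus W$.
\end{proof}

Let $N_P(\zeta)=\inf\{t>0:\zeta\in tP\}$ be the gauge of $P$. Then $r(P,Q)$ and $R(P,Q)$ are the minimum and the maximum of $\log(N_P/N_Q)$. Along an increasing sequence $r$ is superadditive and $R$ is subadditive. Hence every subsequence of a $c$-regular sequence is $c$-regular. We define the distance between two polytopes as $\max|\log(N_P/N_Q)|$.

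\begin{lemma}\label{Llac}
If $-cP_k\subset P_k$ and $r(P_k,P_{k+1})\ge a>0$ for all $k$, then $[P_k]\le C(d,c,a)$.
\end{lemma}

\begin{proof}
By John's theorem there are positive definite quadratic forms $q_k\asymp N_{P_k}^2$. Splitting into boundedly many subsequences, we may assume $4q_{k+1}\le q_k$. Then
\begin{equation*}
\sum_k|\ZI_{P_k}-e^{-q_k}|^2\lesssim\sum_k\min\{q_k,1/q_k\}^2\lesssim1 .
\end{equation*}
So we may replace $\ZI_{P_k}$ by the multiplier $e^{-q_k}$. Let $n$ be the last index and $q_{n+1}=0$. The operator $T_j$ with multiplier $e^{-(q_j-q_{j+1})/2}$ is convolution with a symmetric probability measure, and $e^{-q_k}$ is the multiplier of $T_n\cdots T_kT_k\cdots T_n$. By Rota's theorem \cite{Ro}, for self-adjoint Markov operators the maximal function of such products has norm at most $2$ on $L^2$.
\end{proof}

In Lemmas \ref{Ldens}--\ref{Lhalf} we work on $\ZR^d$, and implied constants depend only on $d$. Write $z=(x,t)$ and $\zeta=(\xi,\tau)$, with $x,\xi\in\ZR^{d-1}$. Fix a map $v:\ZR\to\ZR^{d-1}$ such that
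\begin{equation}\label{lip}
|v(\lambda)-v(\mu)|\le|\lambda-\mu|/100 .
\end{equation}
Fix also $f\in L^2(\ZR^d)$ with spectrum in $\{|\xi|\le1/4\}$, a set $E$ of finite measure, a function $|g|\le\ZI_E$, and a measurable real function $\lambda(z)$ with finitely many values.

The letter $\omega$ denotes an interval of a fixed grid
\begin{equation}\label{grid}
\{b+a2^j[l,l+1):\ j,l\in\ZZ\}.
\end{equation}
Its centre is $c(\omega)$, and its left and right halves are $\omega^-$ and $\omega^+$. Put
\begin{equation*}
v_\omega=v(c(\omega)),\qquad |z|_\omega=|\omega||t|+|x-v_\omega t|.
\end{equation*}
From \eqref{lip} we get
\begin{equation}\label{norm}
|z|_{\omega'}\le|z|_\omega\quad(\omega'\subset\omega),\qquad
|z|_\omega\asymp|\omega||t|+|x-v(\lambda)t|\quad(\lambda\in\omega).
\end{equation}

A \emph{tile} is a pair $p=(\omega_p,z_p)$, where $z_p=(x_p,t_p)$, $|\omega_p|t_p\in\ZZ$ and $x_p-v_{\omega_p}t_p\in\ZZ^{d-1}$. Its length is $\ell_p=1/|\omega_p|$. Let $\Phi(\xi,u)$ be a smooth real function, supported in $\{|\xi|<1/2,\ |u|<1/5\}$ and equal to $1$ on $\{|\xi|\le1/4,\ |u|\le1/10\}$. Let $\chi\ge0$ be a nonzero smooth function supported in $[-1/20,1/20]$. Put
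\begin{equation*}
u_{\omega,\lambda}(\zeta)=\frac{\tau+v(\lambda)\cdot\xi-c(\omega^-)}{|\omega|},\qquad u_\omega=u_{\omega,c(\omega)},
\end{equation*}
and for $\lambda\in\omega_p$ define
\begin{equation*}
\widehat\varphi_p(\zeta)=\ell_p^{1/2}e(-z_p\cdot\zeta)\Phi(\xi,u_{\omega_p}(\zeta)),\qquad
\widehat\psi_{p,\lambda}=\chi(u_{\omega_p,\lambda})\widehat\varphi_p .
\end{equation*}
Set $a_p=\langle f,\varphi_p\rangle$. If $\lambda\in\omega$ and $|\xi|\le1/2$, then $|u_{\omega,\lambda}-u_\omega|\le1/400$. So $\Phi(\xi,u_\omega)=1$ on the support of $\chi(u_{\omega,\lambda})\widehat f$. Expanding $\Phi(\xi,u_\omega)\widehat f$ in a Fourier series in $(\xi,u_\omega)\in[-1/2,1/2]^d$, we obtain
\begin{equation}\label{exp}
\chi(u_{\omega,\lambda})\widehat f=\sum_{p:\,\omega_p=\omega}a_p\widehat\psi_{p,\lambda},\qquad\lambda\in\omega .
\end{equation}
Integration by parts in the same variables gives, for $\lambda,\mu\in\omega_p$ and every $n$,
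\begin{equation}\label{decay}
|\varphi_p(z)|+|\psi_{p,\lambda}(z)|+\frac{|\psi_{p,\lambda}(z)-\psi_{p,\mu}(z)|}{\ell_p|\lambda-\mu|}
\lesssim_n\frac{\ell_p^{-1/2}}{(1+|z-z_p|_{\omega_p})^{n}} .
\end{equation}
If $\zeta$ lies in the spectrum of $\varphi_p$, then the contraction $\lambda\mapsto\tau+v(\lambda)\cdot\xi$ maps the closure of $\omega_p^-$ into $\omega_p^-$. Its unique fixed point thus lies in $\omega_p^-$. Consequently,
\begin{equation}\label{orth}
\omega_p^-\cap\omega_q^-=\varnothing\ \Longrightarrow\ \varphi_p\text{ and }\varphi_q\text{ have disjoint spectra}.
\end{equation}

A \emph{tree} is a finite set $T$ of tiles, together with a grid interval $\omega_T$ and a point $z_T$, such that
\begin{equation*}
\omega_T\subsetneq\omega_p,\qquad |z_p-z_T|_{\omega_T}\le1\qquad(p\in T).
\end{equation*}
We put $\ell_T=1/|\omega_T|$ and $\lambda_T=c(\omega_T)$. The tree is \emph{upper} if $\omega_T\subset\omega_p^+$ for all $p\in T$. For a finite set $\mathcal P$ of tiles define
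\begin{align*}
\size\mathcal P&=\sup_{T\subset\mathcal P\text{ upper}}\Big(\frac1{\ell_T}\sum_{p\in T}|a_p|^2\Big)^{1/2},\\
\dens\mathcal P&=\sup_{p\in\mathcal P}\ \sup_{\omega\subset\omega_p}\ |\omega|\int_{E\cap\{\lambda(z)\in\omega\}}\frac{dz}{(1+|z-z_p|_\omega)^{4d}},\\
\Lambda(\mathcal P)&=\sum_{p\in\mathcal P}a_p\int g(z)\,\psi_{p,\lambda(z)}(z)\,\ZI_{\omega_p^+}(\lambda(z))\,dz .
\end{align*}
Clearly $\dens\mathcal P\lesssim1$. A single tile is an upper tree with $\omega_T=\omega_p^+$, so $|a_p|\lesssim\ell_p^{1/2}\size\mathcal P$ for $p\in\mathcal P$.

When working with a tree $T$ we use \emph{its coordinates}: we move $z_T$ to the origin and replace $x$ by $x-v(\lambda_T)t$. Then $|z|_\omega\asymp|x|+|\omega||t|$ for all $\omega\supset\omega_T$. Let
\begin{equation*}
U(z)=(1+|x|^2+t^2/\ell_T^2)^{2d}.
\end{equation*}
If $T$ is upper, then
\begin{equation}\label{weight}
\Big\|U\sum_{p\in T}a_p\varphi_p\Big\|_2^2+\Big\|U\sum_{p\in T}a_p\psi_{p,\lambda_T}\Big\|_2^2\lesssim\sum_{p\in T}|a_p|^2 .
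\end{equation}
Indeed, multiplication by the polynomial $U$ does not enlarge spectra, and for $p\in T$ it preserves the bounds \eqref{decay}. Tiles of different lengths give orthogonal terms by \eqref{orth}. For tiles of one length, Schur's test applies.

\begin{lemma}\label{Ldens}
Let $\mu>0$. From any finite set $\mathcal P$ one can remove trees with $\sum\ell_T\lesssim|E|/\mu$ so that the remainder has density at most $\mu$.
\end{lemma}

\begin{proof}
If $\dens\{p\}>\mu$, there are $\omega(p)\subset\omega_p$ and $j\ge0$ such that the set
\begin{equation*}
E_p=\{z\in E:\ \lambda(z)\in\omega(p),\ |z-z_p|_{\omega(p)}\le2^j\}
\end{equation*}
satisfies $|E_p|\gtrsim\mu2^{2dj}/|\omega(p)|$. Fix $j$ and go through the corresponding tiles in order of increasing $|\omega(p)|$. Keep $p$ if $E_p$ is disjoint from the sets already kept. For each $p$ there is then a kept $q$ with $\omega(q)\subset\omega(p)$ and, by \eqref{norm}, $|z_p-z_q|_{\omega(q)}\le2^{j+1}$. The tiles attached to $q$ are covered by $O(2^{dj})$ trees with $\omega_T=\omega(q)^+$. The total length of all these trees is $O(2^{-dj}|E|/\mu)$. Now sum over $j$.
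\end{proof}

\begin{lemma}\label{Lsize}
If $\size\mathcal P\le2s$, one can remove trees with $\sum\ell_T\lesssim\|f\|_2^2/s^2$ so that the remainder has size at most $s$.
\end{lemma}

\begin{proof}
Among the upper trees with $\sum_{p\in T}|a_p|^2>s^2\ell_T$ choose one with $\lambda_T$ minimal; only finitely many $\omega_T$ are possible. Remove all tiles with $\omega_T\subsetneq\omega_p$ and $|z_p-z_T|_{\omega_T}\le2$. They form $O(1)$ trees of length $\ell_T$. Repeat as long as possible. Let $\mathcal S$ be the union of the chosen upper trees, and put
\begin{equation*}
Y=\sum_{p\in\mathcal S}|a_p|^2\asymp s^2\sum_T\ell_T,\qquad F_T=\sum_{p\in T}a_p\varphi_p .
\end{equation*}
Since $Y\le\|f\|_2\|\sum_TF_T\|_2$, it suffices to prove $\|\sum_TF_T\|_2^2\lesssim Y$.

Expand the square. Pairs with $\omega_p=\omega_q$ contribute $O(Y)$. By \eqref{orth} and symmetry, it remains to treat pairs with $\omega_p\subset\omega_q^-$. Put $\mathcal S_T=\{q\in\mathcal S:\omega_T\subset\omega_q^-\}$. For $p\in T$ with $\langle\varphi_p,\varphi_q\rangle\ne0$, the conditions $\omega_p\subset\omega_q^-$ and $q\in\mathcal S_T$ are equivalent, because $\omega_T\subset\omega_p^+$. So we need only show
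\begin{equation}\label{cross}
\sum_{q\in\mathcal S_T}|a_q||\langle F_T,\varphi_q\rangle|\lesssim s^2\ell_T .
\end{equation}

The sets $D_q=\{|z-z_q|_{\omega_q}<1/2\}$, $q\in\mathcal S_T$, are pairwise disjoint. This is clear for tiles with the same interval. Two other tiles $q,q'\in\mathcal S_T$ satisfy, say, $\omega_q\subset\omega_{q'}^-$. The chosen tree $T'$ containing $q$ has its interval in $\omega_{q'}^-$, while the tree containing $q'$ has its interval in $\omega_{q'}^+$. Hence $T'$ was chosen first, and $q'$ was not removed at that step. This gives $|z_q-z_{q'}|_{\omega_{T'}}>1$, and so $D_q\cap D_{q'}=\varnothing$ by \eqref{norm}.

Use the coordinates of $T$, and let $\mathcal M$ be the strong maximal operator in them. For $q\in\mathcal S_T$ we have $U(z_q)\lesssim U(z)(1+|z-z_q|_{\omega_q})^{4d}$. Thus \eqref{decay} gives
\begin{equation*}
|\langle F_T,\varphi_q\rangle|\lesssim\ell_q^{1/2}\inf_{D_q}\frac{\mathcal M(UF_T)}{U}.
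\end{equation*}
As $|a_q|\lesssim s\ell_q^{1/2}$ and $|D_q|\asymp\ell_q$, the left side of \eqref{cross} is at most a constant times
\begin{equation*}
s\int\frac{\mathcal M(UF_T)}{U}\lesssim s\,\|UF_T\|_2\,\|1/U\|_2\lesssim s^2\ell_T,
\end{equation*}
where we used \eqref{weight}.
\end{proof}

\begin{lemma}\label{Ltree}
A tree $T$ of size at most $s$ and density at most $\mu$ satisfies $|\Lambda(T)|\lesssim s\mu\ell_T$.
\end{lemma}

\begin{proof}
In the coordinates of $T$ we have $|x_p|\le1$ and $|t_p|\le\ell_T$. The tiles of length $\ell$ share one frequency interval, and $O(1)$ of them have $t_p$ in any given interval of length $\ell$. Put $d\sigma=(1+|x|)^{-4d}\ZI_E\,dz$. For $p\in T$, $\lambda\in\omega_p$ and $\omega_T\subset\omega\subset\omega_p$ we have
\begin{align}
&|a_p\psi_{p,\lambda}(z)|\lesssim s(1+|x|)^{-4d}(1+|t-t_p|/\ell_p)^{-4d-2},\label{t1}\\
&\int_{\{\lambda(z)\in\omega\}}(1+|\omega||t-t_p|)^{-4d}\,d\sigma\lesssim\mu/|\omega| .\label{t2}
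\end{align}
Hence the region $|t|>2\ell_T$ contributes to $\Lambda(T)$ at most a constant times $s\mu\sum_p\ell_p(\ell_p/\ell_T)^2\lesssim s\mu\ell_T$.

Take a dyadic grid on the $t$-axis with lengths $2^j\ell_T$. Consider its maximal intervals $J$ for which no $p\in T$ has both $\ell_p\le|J|$ and $t_p\in3J$. They partition $\ZR$. We keep those meeting $[-2\ell_T,2\ell_T]$; their total length is $O(\ell_T)$. Fix such a $J$ and consider the region $t\in J$.

A tile with $\ell_p\le|J|$ has $t_p\notin3J$. By \eqref{t1} and \eqref{t2}, these tiles contribute at most a constant times
\begin{equation}\label{small}
s\mu\sum_{\ell_p\le|J|}\ell_p\big(1+\dist(t_p,J)/\ell_p\big)^{-2}\lesssim s\mu|J| .
\end{equation}

Suppose that there are tiles with $\ell_p\ge2|J|$. Their frequency intervals lie in the grid interval $\omega_J\supset\omega_T$ of length $1/(2|J|)$. By the maximality of $J$, some $q\in T$ has $\ell_q\le2|J|$ and $\dist(t_q,J)\lesssim|J|$. Applying \eqref{t2} to $q$ and $\omega_J$, we get
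\begin{equation}\label{supp}
\sigma\{t\in J,\ \lambda(z)\in\omega_J\}\lesssim\mu|J| .
\end{equation}
Let $T^+=\{p\in T:\omega_T\subset\omega_p^+\}$ and
\begin{equation*}
F=\sum_{p\in T^+}a_p\psi_{p,\lambda_T},\qquad G(t)=\sup_x(1+|x|^2)^{2d}|F(x,t)| .
\end{equation*}
Bernstein's inequality in $x$ and \eqref{weight} give $\|G\|_2\lesssim s\ell_T^{1/2}$. With $M$ the Hardy--Littlewood operator, we claim that for $t\in J$ and all $\lambda$
\begin{equation}\label{point}
\Big|\sum_{\ell_p\ge2|J|}a_p\psi_{p,\lambda}(z)\ZI_{\omega_p^+}(\lambda)\Big|\lesssim(1+|x|)^{-4d}\big(s+\inf_JMG\big).
\end{equation}

For $p\notin T^+$, the intervals $\omega_p^+$ of different lengths are disjoint. So only one length contributes, and \eqref{t1} suffices. For $p\in T^+$ these intervals are nested. The contributing tiles are those with $2|J|\le\ell_p\le\ell^*$, for some $\ell^*<\ell_T$ with $|\lambda-\lambda_T|\le1/\ell^*$. By \eqref{decay}, replacing $\psi_{p,\lambda}$ by $\psi_{p,\lambda_T}$ changes their sum by $O(s(1+|x|)^{-4d})$.

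In the present coordinates, the $t$-spectrum of $\psi_{p,\lambda_T}$ lies within $|\omega_p|/20$ of $c(\omega_p^-)$. Let $\omega\supset\omega_T$ have length $1/\ell$. For $p\in T^+$, this spectrum is contained in $\omega$ if $\ell_p\ge\ell$, and is at distance at least $2|\omega|/5$ from $\omega$ otherwise. Therefore the part of $F$ with $\ell_p\ge\ell$ is the convolution of $F$ in $t$ with a kernel bounded by $C\ell^{-1}(1+|t|/\ell)^{-2}$. For $\ell\ge|J|$ and $t\in J$ this part is $O((1+|x|)^{-4d}\inf_JMG)$. Taking $\ell=2|J|$ and $\ell=2\ell^*$, we obtain \eqref{point}.

From \eqref{small}--\eqref{point} we conclude
\begin{equation*}
|\Lambda(T)|\lesssim s\mu\ell_T+\mu\sum_J\int_JMG\lesssim s\mu\ell_T+\mu\ell_T^{1/2}\|G\|_2\lesssim s\mu\ell_T .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{Lhalf}
Let $v$ satisfy \eqref{lip}, and let $\Pi_\lambda$ be the Fourier projection onto $\{\tau+v(\lambda)\cdot\xi<\lambda\}$. If $f\in L^2(\ZR^d)$ has spectrum in $\{|\xi|\le1/4\}$, then for any finite set of numbers $\lambda_k$
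\begin{equation*}
\Big|\Big\{\max_k|\Pi_{\lambda_k}f|>y\Big\}\Big|\lesssim y^{-2}\|f\|_2^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $E$ be the level set. Choose $\lambda(z)$ and $|g|\le\ZI_E$ so that $g(z)\Pi_{\lambda(z)}f(z)>y$ on $E$. We may assume $|E|>0$, and put $s_0=\|f\|_2|E|^{-1/2}$.

Apply Lemmas \ref{Ldens} and \ref{Lsize} repeatedly. Apart from tiles with $a_p=0$, any finite $\mathcal P$ splits into sets $\mathcal P_j$, $j\in\ZZ$, such that
\begin{equation*}
\size\mathcal P_j\lesssim2^{-j}s_0,\qquad\dens\mathcal P_j\lesssim\min\{1,4^{-j}\},
\end{equation*}
and $\mathcal P_j$ is a disjoint union of trees with $\sum\ell_T\lesssim4^j|E|$. By Lemma \ref{Ltree},
\begin{equation*}
|\Lambda(\mathcal P)|\lesssim s_0|E|\sum_j\min\{2^j,2^{-j}\}\lesssim\|f\|_2|E|^{1/2}.
\end{equation*}
In view of \eqref{exp}, the same bound holds for $|\int g(z)Q_{\lambda(z)}f(z)\,dz|$, where $Q_\lambda$ has the multiplier
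\begin{equation*}
\sum_{a2^{-n}\le|\omega|\le a2^n}\ZI_{\omega^+}(\lambda)\,\chi(u_{\omega,\lambda}).
\end{equation*}
The bound is uniform in $n$ and in the grid \eqref{grid}. Average over $b\in[0,a2^n]$ and integrate over $a\in[1,2]$ with respect to $da/a$. The multiplier becomes
\begin{equation*}
\int_{2^{-n}}^{2^{n+1}}\theta\Big(\frac{\lambda-\tau-v(\lambda)\cdot\xi}{h}\Big)\frac{dh}h,\qquad\theta(u)=\int_{1/4}^{3/4}\chi(w-u)\,dw .
\end{equation*}
The function $\theta\ge0$ is supported in $[1/5,4/5]$. So, as $n\to\infty$, this multiplier converges boundedly to a positive multiple of the multiplier of $\Pi_\lambda$. Hence $y|E|\lesssim\|f\|_2|E|^{1/2}$.
\end{proof}

We now return to the torus.

\begin{lemma}\label{Lgraph}
Let $(\xi,\tau)$ be arbitrary affine coordinates in $\ZR^d$, and let $K\subset\ZR^{d-1}$ be a convex body. Let $h_k$ be affine functions such that for $k<l$
\begin{equation*}
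0\le\max_K(h_l-h_k)\le L\min_K(h_l-h_k).
\end{equation*}
Then the sets $\{\xi\in K,\ \tau\le h_k(\xi)\}$ have constant at most $C(d,L)$.
\end{lemma}

\begin{proof}
By John's theorem we may assume $B(0,1)\subset K\subset B(0,d)$. Then $|\nabla(h_l-h_k)|\le L(h_l-h_k)(\xi_0)$ for every $\xi_0\in K$. Put $\rho=1/(100L)$, and divide $K$ into boundedly many pieces, each contained in a ball $B(\xi_0,\rho/8)$ with $\xi_0\in K$. It suffices to consider polynomials $f$ whose spectrum lies over one piece.

Substitute $\xi=\xi_0+\rho\xi'$. Then $h_k=\lambda_k-v_k\cdot\xi'$, where $|v_k-v_l|\le|\lambda_k-\lambda_l|/100$. Linear interpolation gives a map $v$ which satisfies \eqref{lip} and $v(\lambda_k)=v_k$. The inequality of Lemma \ref{Lhalf} is invariant under affine changes of the frequency variable, so it holds for the half-spaces $\{\tau\le h_k(\xi)\}$.

We transfer it to the torus in the usual way. Take a Schwartz function $\phi$ with compact spectrum and $|\phi|\ge1$ on $[0,1]^d$. Apply the inequality to $f(z)e(-\gamma\cdot z)\phi(z/n)$, where $\gamma$ is a small vector in the positive $\tau$-direction. For large $n$, the projections act on this function exactly as the corresponding partial sums act on the factor $f$. Divide by $n^d$ and let $n\to\infty$.
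\end{proof}

The next lemma treats a regular sequence near a polytope none of whose facets is negligible.

\begin{lemma}\label{Lblock}
Let $P_k$ be a finite $c$-regular sequence of polytopes with at most $m$ facets. Let $0<\delta\le1$ and $\eps=c/128$. Suppose that every polytope with fewer than $m$ facets is at distance at least $\delta$ from $P_1$, and that $R(P_1,P_k)\le\eps\delta$ for all $k$. Then $[P_k]\le C(d,m,c)$.
\end{lemma}

\begin{proof}
Write $N_k=N_{P_k}$ and $N=N_1=\max_{i\le m}\alpha_i$, where the $\alpha_i$ are linear. We have $(1-\eps\delta)N\le N_k\le N$.

Deleting the $i$-th inequality of $P_1$ gives either an unbounded set or a polytope with fewer facets. In both cases there is a point $\zeta_i$ such that
\begin{equation}\label{zi}
\alpha_i(\zeta_i)=1,\qquad\alpha_j(\zeta_i)\le1-\delta/2\quad(j\ne i).
\end{equation}
Let $\alpha_i^k$ be a facet functional of $P_k$ with $\alpha_i^k(\zeta_i)=N_k(\zeta_i)\ge1-\eps\delta$. Since $\alpha_i^k\le N$, it is a convex combination of $\alpha_1,\dots,\alpha_m$. By \eqref{zi}, the weight of $\alpha_i$ in it is at least $1-2\eps$. Hence
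\begin{equation}\label{conv}
\alpha_i^k\le(1-2\eps)\alpha_i+2\eps N .
\end{equation}
In particular $\alpha_i^k(\zeta_j)<1-\eps\delta$ for $j\ne i$. So $\alpha_1^k,\dots,\alpha_m^k$ are distinct, and therefore $N_k=\max_i\alpha_i^k$.

Consider the convex cone and its compact base
\begin{equation*}
\Gamma_i=\{N\le(1+4\eps\delta)\alpha_i\},\qquad K_i=\Gamma_i\cap\{\alpha_i=1\}.
\end{equation*}
By \eqref{conv}, $\Gamma_i$ contains all points where $N_k=\alpha_i^k$. Thus
\begin{equation}\label{inter}
P_k=\bigcap_{i=1}^m\big(\{\alpha_i^k\le1\}\cup(\ZR^d\setminus\Gamma_i)\big).
\end{equation}

Let $\zeta\in K_i$ and $\zeta'=(1-16\eps)\zeta+16\eps\zeta_i$. Then $\alpha_i(\zeta')=1$, and $\alpha_j(\zeta')\le1-4\eps\delta$ for $j\ne i$. By \eqref{conv}, $\alpha_j^k(\zeta')\le1-2\eps\delta$ for such $j$. Hence $N_k(\zeta')=\alpha_i^k(\zeta')$ for every $k$.

Fix $k<l$, and put $R=R(P_k,P_l)\le\eps$ and $\beta=\alpha_i^k-\alpha_i^l$. Regularity gives $cR/4\le N_k-N_l\le R$ where $N=1$. So $\beta$ lies between $cR/4$ and $R$ both at $\zeta'$ and at $\zeta_i$. Since $\beta$ is linear and $16\eps=c/8$, it follows that
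\begin{equation}\label{harn}
cR/8\le\beta\le2R\quad\text{on }K_i .
\end{equation}
Therefore each of the $m$ sequences in \eqref{inter} is increasing. Taking the smaller index equal to $1$, we also get $1-2\eps\le\alpha_i^k\le1$ on $K_i$ for all $k$. By Lemma \ref{Lcalc}(c), it remains to bound the constant of $\Gamma_i\cap\{\alpha_i^k\le1\}$.

Write points as $\xi+\tau\zeta_i$ with $\xi\in\ker\alpha_i$, so that $\{\alpha_i^k\le1\}=\{\tau\le h_k(\xi)\}$ with $h_k$ affine. All our sets lie over $K=(1+4\eps)(K_i-\zeta_i)$. Let $\xi\in K$. The point $\zeta^*=\xi+h_k(\xi)\zeta_i$ has the form $(1+4\eps)\zeta+w\zeta_i$ with $\zeta\in K_i$, and $\alpha_i^k(\zeta^*)=1$ forces $|w|\le8\eps$. By \eqref{harn},
\begin{equation*}
h_l(\xi)-h_k(\xi)=\frac{\beta(\zeta^*)}{\alpha_i^l(\zeta_i)}\in[cR/16,\,6R].
\end{equation*}
An application of Lemma \ref{Lgraph} completes the proof.
\end{proof}

Finally we quote \cite[Lemma 9]{Ka}. We state it for open sectors, since the construction there translates each spectrum into the interior of its sector.

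\begin{lemma}[Karagulyan]\label{LK}
Let $\nu=2^n-1$, $n\ge10$, and let $V_1,\dots,V_\nu\subset\ZR^2$ be nonempty open sectors with vertex at the origin. There are trigonometric polynomials $T_s$ with spectra in $V_s$ such that
\begin{equation*}
\Big\|\sum_{s=1}^\nu T_s\Big\|_\infty\le c_1,\qquad
\Big|\Big\{\max_{l\le\nu}\Big|\sum_{s=1}^lT_s\Big|>c_2\sqrt n\Big\}\Big|>c_3,
\end{equation*}
where $c_1,c_2,c_3>0$ are absolute constants.
\end{lemma}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to prove $[P_k]\lesssim1$ for finite sequences of distinct polytopes, with a bound depending only on $d,m,c$. Then \eqref{weak} and the convergence follow from the density of trigonometric polynomials. We use induction on $m$, for all $c$ at once. For $m\le d$ there are no polytopes, and there is nothing to prove.

Fix $\zeta_0\ne0$ and put $\lambda_k=-\log N_{P_k}(\zeta_0)$. These numbers strictly increase. For $k<l$, the numbers $r=r(P_k,P_l)$ and $R=R(P_k,P_l)$ satisfy
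\begin{equation}\label{par}
r\le\lambda_l-\lambda_k\le R,\qquad\text{and}\qquad r\ge cR\ \text{ if }\ \lambda_l-\lambda_k<c .
\end{equation}
Put $M=8/c$ and $\delta_0=c^2/16$. Let $\delta_k$ be the smaller of $\delta_0$ and the distance from $P_k$ to the class of polytopes with fewer than $m$ facets.

Go through the indices in order of increasing $\delta_k$. Call $k$ an \emph{anchor} if $|\lambda_k-\lambda_a|>M\delta_k$ for all anchors $a$ chosen before. Since $M\delta_0=c/2$, regularity shows that any two anchors $a<b$ satisfy
\begin{equation}\label{sep}
r(P_a,P_b)\ge cM\max\{\delta_a,\delta_b\}=8\max\{\delta_a,\delta_b\}.
\end{equation}
Attach each index $k$ to an anchor $a$ for which $|\lambda_k-\lambda_a|$ is least. This divides the sequence into clusters of consecutive terms. In the cluster of $a$ we have
\begin{equation}\label{near}
|\lambda_k-\lambda_a|\le M\delta_k\le c/2 .
\end{equation}
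By Lemma \ref{Lcalc}(b), it is enough to bound the constant of the sequence of anchors and the constant of each cluster.

The anchors with $\delta_a=\delta_0$ are covered by \eqref{sep} and Lemma \ref{Llac}. For each other anchor choose a polytope $P_a'$ with fewer than $m$ facets at distance at most $2\delta_a$ from $P_a$. If $\delta_a=0$, then $P_a$ itself has fewer than $m$ facets, by compactness. From \eqref{sep} we get, for $a<b$,
\begin{equation*}
r(P_a',P_b')\ge\tfrac12r(P_a,P_b),\qquad R(P_a',P_b')\le2R(P_a,P_b).
\end{equation*}
Also $-(c/4)P_a'\subset P_a'$. So the sequence $P_a'$ is $(c/4)$-regular, and $[P_a']\lesssim1$ by the induction hypothesis. The set $P_a\triangle P_a'$ lies in $e^{2\delta_a}P_a\setminus e^{-2\delta_a}P_a$, and these shells are disjoint by \eqref{sep}. Lemma \ref{Lcalc}(a) gives $[P_a]\lesssim1$.

Now fix an anchor $a$. Divide the indices $k>a$ of its cluster into the groups
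\begin{equation*}
I_j=\{k:\ 2^{-j}\le\lambda_k-\lambda_a<2^{1-j}\}.
\end{equation*}
By \eqref{near}, $\delta_k\ge2^{-j}/M$ on $I_j$. Split $I_j$ into boundedly many runs on which $\lambda_k$ varies by at most $c\eps2^{-j}/M$, where $\eps=c/128$. By \eqref{par}, Lemma \ref{Lblock} applies to each run with $\delta=2^{-j}/M$. So each group has a bounded constant.

Choose a representative $k_j$ in each nonempty group. By \eqref{par},
\begin{equation*}
\exp(c2^{-j})P_a\subset P_{k_j}\subset\exp(2^{1-j}/c)P_a .
\end{equation*}
Hence the sets $P_{k_j}\triangle\exp(2^{-j})P_a$ have bounded overlap. Dilates of the single polytope $P_a$ are intersections of $m$ families of parallel half-spaces. They have a bounded constant by Lemma \ref{Lcalc}(c) and Lemma \ref{Lgraph}, applied with constant $h_k$ and arbitrarily large $K$. Lemma \ref{Lcalc}(a) now bounds the constant of the representatives, and Lemma \ref{Lcalc}(b) bounds that of all indices $k>a$ in the cluster. The indices $k<a$ are treated in the same way, with the dilates $\exp(-2^{-j})P_a$. This completes the induction.
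\end{proof}

\begin{proof}[Proof of the Corollary]
By the hypothesis and compactness, there are $0<c_0\le C_0$ such that for each $\zeta\ne0$ the function $-\log N_P(e^{-tH}\zeta)$ has derivative in $[c_0,C_0]$ for almost every $t$. So for any increasing $t_k$ the polytopes $e^{t_kH}P$ form a regular sequence, with $c$ independent of the $t_k$. They exhaust $\ZR^d$ as $t\to\infty$. There are only countably many distinct partial sums, so \eqref{weak} holds for the supremum over all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If (iii) holds, each residue class of indices modulo $N$ gives a regular sequence, and (i) follows from Theorem \ref{T1}. Clearly (i) implies (ii). Suppose that (iii) fails. We shall construct a function violating (ii).

By \eqref{steps}, for every $N$ and $0<\gamma<1$ there is a run of $N$ steps in which one of the semi-axes, say the first, satisfies
\begin{equation}\label{run}
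\log(A_{k+N}/A_k)\le\gamma\min_{k\le j<k+N}R_j .
\end{equation}
We may take $k$ arbitrarily large, by using the end of a longer run. In such a run $R_j=\log(B_{j+1}/B_j)$. So the increments $B_{j+1}-B_j$ are positive integers, and the ratio of two neighbouring increments is at most some $L_1=L_1(L)$.

Fix $\nu=2^n-1$. Given $M\ge1$, put $H=ML_1^\nu$, and take $N\ge2\nu H$ and $k$ so large that $B_k\ge H$. If some increment in the run is at least $H$, select $\nu$ consecutive steps including this one. Otherwise select the first rhombus of the run and then, $\nu$ times, the first rhombus for which $B$ has grown by at least $H$. In either case we obtain members $\Delta^s=\Delta(A^s,B^s)$, $0\le s\le\nu$, of our sequence such that
\begin{equation*}
B^s-B^{s-1}\asymp B^1-B^0\ge M,\qquad B^\nu\asymp B^0,
\end{equation*}
with constants depending only on $L$ and $\nu$. Put
\begin{equation*}
h=\frac{B^1-B^0}{B^0},\qquad a_s=\frac{1-A^0/A^s}h,\qquad b_s=\frac{1-B^0/B^s}h .
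\end{equation*}
Then $b_s-b_{s-1}\asymp1$, and $0\le a_s\le\gamma$ by \eqref{run}. Let $M,k\to\infty$ and $\gamma\to0$. Passing to a subsequence, we may assume that $b_s\to\beta_s$, where $0=\beta_0<\dots<\beta_\nu$.

Introduce the coordinates
\begin{equation*}
u=\frac1h\Big(\frac{\xi-A^0}{A^0}+\frac\eta{B^0}\Big),\qquad w=\frac\eta{B^0}.
\end{equation*}
For $\xi,\eta\ge0$ we have
\begin{equation}\label{memb}
(\xi,\eta)\in\Delta^s\iff u\le a_s\xi/A^0+b_sw .
\end{equation}
The linear map $\mathcal L:(\xi-A^0,\eta)\mapsto(u,w)$ takes $\ZZ^2$ to an asymptotically dense lattice. Indeed, given $(u,w)$, take the integer $\xi'$ nearest to $A^0(hu-w)$, and then the integer $\eta$ nearest to $B^0(hu-\xi'/A^0)$. The point $\mathcal L(\xi',\eta)$ is within $1/M+1/A^0+1/B^0$ of $(u,w)$.

Apply Lemma \ref{LK} to the sectors $V_s=\{\beta_{s-1}w<u<\beta_sw\}$. Fix $\kappa>0$ so small that the spectra of the $T_s$, multiplied by $\kappa$, lie in $\{w<1/2\}$. Choose $\mathbf p,\mathbf q\in\ZZ^2$ with $\mathcal L\mathbf p\to(\kappa,0)$ and $\mathcal L\mathbf q\to(0,\kappa)$, and put
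\begin{equation*}
g(z)=e(A^0z_1)\sum_{s=1}^\nu T_s(\mathbf p\cdot z,\mathbf q\cdot z).
\end{equation*}
Far enough along our subsequence, the spectrum of the $s$-th term lies in the first quadrant and, by \eqref{memb}, in $\Delta^s\setminus\Delta^{s-1}$. Moreover $\mathbf p$ and $\mathbf q$ are then independent, so $z\mapsto(\mathbf p\cdot z,\mathbf q\cdot z)$ preserves the measure on $\ZT^2$. Thus $\|g\|_\infty\le c_1$, and $\max_k|S_{\Delta_k}g|>c_2\sqrt n$ on a set of measure greater than $c_3$. The rhombi are symmetric, so the real or the imaginary part of $g$ has the same properties with $c_2/2$ and $c_3/2$.

Let $g_j$, $j\ge2$, be real polynomials obtained in this way for $n=j^6$, from disjoint ranges of indices $k$. Let $E_j$ be the corresponding sets. Take independent uniformly distributed points $z^{(j)}\in\ZT^2$. By the Borel--Cantelli lemma and Fubini's theorem, for some choice of them almost every point lies in infinitely many of the sets $E_j+z^{(j)}$. The function
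\begin{equation*}
f(z)=\sum_{j\ge2}j^{-2}g_j(z-z^{(j)})
\end{equation*}
is real and continuous. At each point of $E_j+z^{(j)}$, two of the sums $S_{\Delta_k}f$ differ by more than $c_2j/2$. Hence (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $S_k=S_{\Delta(k,k^2)}$. By Stein's theorem \cite{St}, if $1\le p\le2$ and for every $f\in L^p$ the sequence $S_kf$ is bounded on a set of positive measure, then $\sup_k|S_kf|$ is of weak type $(p,p)$. We show that this forces $p\ge2$.

Let $F_n$ be the Fej\'er kernel with coefficients $(1-|j|/n)_+$. For a large integer $K$ put
\begin{equation*}
f(x,y)=e(2Kx+100K^2y)F_K(x)F_{100K^2}(y).
\end{equation*}
Then $\widehat f\ge0$ and $\|f\|_p^p\lesssim K^{3p-3}$. For $10K\le k\le11K$, the spectrum of $S_{k+1}f-S_kf$ consists of the points
\begin{equation*}
(n,\ k^2-kn+j),\qquad K<n<3K,\quad1\le j\le2k+1-n .
\end{equation*}
The corresponding coefficients add up to at least $K^2$. The exponentials equal $e(k^2y)\,e(n(x-ky)+jy)$. If $|y|$ and $|x-ky|$ are at most $1/(300K)$, then $|n(x-ky)+jy|\le1/12$, and so
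\begin{equation*}
|S_{k+1}f(x,y)-S_kf(x,y)|\ge K^2/2 .
\end{equation*}
Such a $k$ exists whenever $1/(600K)\le y\le1/(300K)$ and $10Ky\le x\le11Ky$. These points form a set of measure $\asymp1/K$. The weak type inequality therefore gives $K^{2p-1}\lesssim K^{3p-3}$ for all large $K$, that is, $p\ge2$.
\end{proof}

\end{document}
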